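# The discrete Bessel kernel from one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the identity $K=L(1+L)^{-1}$ for the discrete Bessel kernel $K$, the correlation kernel of the poissonized Plancherel measures for symmetric groups. The three terms of the equation $K+LK-L=0$ turn out to be the three kinds of residues of one scalar meromorphic function, and these residues sum to zero. The only property of Bessel functions that we need is their power series.

## 1. Introduction

For a partition $\lambda$ of $n=|\lambda|$, write $\dim\lambda$ for the dimension of the corresponding irreducible representation of the symmetric group $S(n)$. The weights $\dim^2\lambda/n!$ add up to $1$ and form the *Plancherel distribution*. Making $n$ a Poisson random variable with mean $\theta>0$, one gets a probability measure on all partitions,

$$
M^\theta(\lambda)=e^{-\theta}\,\theta^{|\lambda|}\left(\frac{\dim\lambda}{|\lambda|!}\right)^2 .
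$$

Borodin, Okounkov and Olshanski [BOO] and, independently, Johansson [J] found that the correlation functions of $M^\theta$ are minors of a kernel built from Bessel functions. Their formula underlies the analytic proofs of the Baik–Deift–Johansson conjecture on the largest parts of a random partition. A generalization to Schur measures is due to Okounkov [Ok].

In Frobenius coordinates the problem amounts to computing $L(1+L)^{-1}$ for an elementary matrix $L$. The answer was verified in [BOO] by means of summation formulas and differentiation in $\theta$. Borodin [B, Theorem 2.1] then derived it by developing a theory of discrete Riemann–Hilbert problems and solving one of them.

In this note we prove that theorem, for all $\theta>0$ and including the diagonal entries, by one application of the residue theorem. We use no summation formulas, no differential or difference equations, and no theory of integrable operators. Like the proof in [BOO], ours is a verification: it starts from the formula for $K$.

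In §2 we state the theorem and discuss its earlier proofs. §3 contains an elementary lemma on Bessel functions. The theorem is proved in §4.

## 2. Setting of the problem

Let $\mathbb Z'=\mathbb Z+\frac12$, and let $\mathbb Z'_+$ and $\mathbb Z'_-$ be its positive and negative halves. Throughout,

$$
\eta=\sqrt\theta,\qquad h(u)=\frac{\eta^{u}}{\Gamma(u+\frac12)},\qquad J_\nu=J_\nu(2\eta).
$$

Define a matrix $L$ on $\mathbb Z'$ by

$$
L(x,y)=\begin{cases}\dfrac{h(|x|)\,h(|y|)}{x-y},& xy<0,\\[2mm] 0,& xy>0.\end{cases}
\tag{2.1}
$$

A partition with Frobenius coordinates $(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$ can be encoded by the set $\{p_i+\frac12\}\cup\{-q_i-\frac12\}\subset\mathbb Z'$. Under $M^\theta$, the probability that this set contains given distinct points is the corresponding principal minor of $L(1+L)^{-1}$, see [BOO, §2.1]. This fact motivates the theorem and is not used in its proof.

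**Theorem 2.1** ([BOO, Proposition 2.3], [B, Theorem 2.1]). *For every $\theta>0$ the operator $1+L$ in $\ell^2(\mathbb Z')$ is invertible. With respect to the splitting $\mathbb Z'=\mathbb Z'_+\sqcup\mathbb Z'_-$, the matrix of $L(1+L)^{-1}$ is*

$$
K(x,y)=\frac{\eta}{x-y}
\begin{bmatrix}
J_{x-\frac12}J_{y+\frac12}-J_{x+\frac12}J_{y-\frac12}&
J_{x-\frac12}J_{-y-\frac12}+J_{x+\frac12}J_{-y+\frac12}\\[1mm]
J_{-x-\frac12}J_{y-\frac12}+J_{-x+\frac12}J_{y+\frac12}&
J_{-x+\frac12}J_{-y-\frac12}-J_{-x-\frac12}J_{-y+\frac12}
\end{bmatrix},
\tag{2.2}
$$

*where the diagonal values are given by the L'Hospital rule, $K(x,x)=\lim_{y\to x}K(x,y)$.*

The closest earlier arguments are the direct proofs in [BOO, §2.1] and, for the more general hypergeometric kernel, in Borodin–Olshanski [BOl, Theorem 3.3]. The proof in [BOO] first deduces two summation formulas from an expansion due to Lommel and the three-term recurrence. It then differentiates $K+KL-L$ with respect to $\eta$ and applies the summation formulas to the blocks of the result, with a separate treatment where those formulas are singular. The proof in [BOl] also rests on summation formulas, which it combines with partial fractions block by block.

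The proof in [B] has two parts. One is a general formula, due to Deift, for the resolvent of a discrete integrable operator in terms of a matrix Riemann–Hilbert problem. The other is the solution of that problem for (2.1). Borodin and Novikov [BN] compute $L(1+L)^{-1}$ in the setting of general Schur measures. From such general formulas one must still pass to the form (2.2) and identify its diagonal.

We borrow the following ideas.

- The functions $P$ and $Q$ of §3 are, up to constant factors, the first column of the matrix $m$ found in [B, §7]. Lemma 3.1(i) is its residue condition. The summation formulas of [BOO, Lemma 2.4] are the partial fraction expansions of the same functions.
- Moving one argument of the kernel off the lattice is a device from [BOl, (3.18)].
- Lommel's identity (3.2) is also used in [BOO].
- Checking a resolvent formula by Cauchy's theorem is familiar for continuous integrable operators in the sense of [IIKS]. See [BR, Theorem 3.11] for a recent instance.

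What we add is the choice of the integrand (4.3), which produces the whole equation $K+LK=L$ at once.

## 3. Bessel functions of variable order

The series

$$
J_\nu=\sum_{k\ge0}\frac{(-1)^k\,\eta^{\nu+2k}}{k!\,\Gamma(\nu+k+1)}
\tag{3.1}
$$

is entire in $\nu$. It gives $J_{-n}=(-1)^nJ_n$ and $|J_n|\le e^\theta\eta^n/n!$ for $n=0,1,2,\dots$. We also use Lommel's form of the Wronskian [W, §3.2]:

$$
\eta\left(J_{u-\frac12}J_{-u-\frac12}+J_{u+\frac12}J_{-u+\frac12}\right)=\frac{\cos\pi u}{\pi}=h(u)h(-u).
\tag{3.2}
$$

For completeness, a proof is recalled in Remark 3.2. Set

$$
P(u)=\frac{J_{u-\frac12}}{h(u)},\qquad Q(u)=\frac{J_{u+\frac12}}{h(u)}.
$$

**Lemma 3.1.** (i) *The functions $P$ and $Q$ are holomorphic outside $\mathbb Z'_-$. At $t\in\mathbb Z'_-$ they have at most simple poles, and*

$$
\operatorname*{Res}_{u=t}P(u)=-h(-t)\,J_{-t+\frac12},\qquad
\operatorname*{Res}_{u=t}Q(u)=h(-t)\,J_{-t-\frac12}.
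$$

(ii) *They are bounded on the union of the circles $|u|=N$, $N=1,2,\dots$.*

*Proof.* (i) The poles of $1/h(u)=\eta^{-u}\,\Gamma(u+\frac12)$ are simple and lie at the points $t=-n-\frac12$, $n\ge0$. The residue at $t$ is $(-1)^n\eta^{-t}/n!=(-1)^nh(-t)$. Multiply it by $J_{-n-1}=-(-1)^nJ_{n+1}$ and by $J_{-n}=(-1)^nJ_n$, respectively.

(ii) With the notation $(c)_k=c(c+1)\cdots(c+k-1)$, formula (3.1) gives

$$
P(u)=\eta^{-1/2}\sum_{k\ge0}\frac{(-\theta)^k}{k!\,(u+\frac12)_k},\qquad
Q(u)=\eta^{1/2}\sum_{k\ge0}\frac{(-\theta)^k}{k!\,(u+\frac12)_{k+1}}.
\tag{3.3}
$$

If $|u|$ is an integer, each factor $u+\frac12+j$ has modulus at least $\frac12$. Hence $|P(u)|\le\eta^{-1/2}e^{2\theta}$ and $|Q(u)|\le2\eta^{1/2}e^{2\theta}$. ∎

**Remark 3.2.** Identity (3.2) says that the even function $\eta\,\bigl(P(u)P(-u)+Q(u)Q(-u)\bigr)$ equals $1$. By (i), its residues on $\mathbb Z'_-$ cancel, so it is entire. By (ii) and Cauchy's estimates, it is constant. The constant is $1$, because (3.3) shows that $P\to\eta^{-1/2}$ and $Q\to0$ as $u\to\pm i\infty$ along the imaginary axis. This is the usual Liouville argument, cf. [B, Lemma 4.7].

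## 4. The discrete Bessel kernel

*Proof of Theorem 2.1.* The matrix $L$ is real and skew-symmetric. It is Hilbert–Schmidt, since $|L(x,y)|\le h(|x|)h(|y|)$. Therefore $1+L$ is invertible. The numbers $J_n$ are bounded, so for fixed $y$ we have $K(x,y)=O(1/|x|)$, and the columns of $K$ lie in $\ell^2(\mathbb Z')$. It thus suffices to prove that

$$
K(x,y)+\sum_{t\in\mathbb Z'}L(x,t)K(t,y)-L(x,y)=0,\qquad x,y\in\mathbb Z'.
\tag{4.1}
$$

Indeed, (4.1) says that $(1+L)^{-1}$ takes each column of $L$ to the corresponding column of $K$.

The substitution $(x,y)\mapsto(-x,-y)$ multiplies both $K(x,y)$ and $L(x,y)$ by $\operatorname{sgn}(xy)$, and hence does the same to the left side of (4.1). So we may fix $x\in\mathbb Z'_+$. Then only $t\in\mathbb Z'_-$ contribute to the sum.

Formulas (2.1) and (2.2) make sense for every real $y\ne0$, with the block chosen according to the sign of $y$. When the first argument is fixed in $\mathbb Z'$, they define continuous functions of $y\neq0$; on the diagonal this is exactly the L'Hospital rule. Put

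$$
(a,b)=\begin{cases}\eta\,\bigl(J_{y+\frac12},\,-J_{y-\frac12}\bigr),&y>0,\\[1mm]
\eta\,\bigl(J_{-y-\frac12},\,J_{-y+\frac12}\bigr),&y<0.\end{cases}
$$

The two rows of (2.2) then read

$$
K(x,y)=\frac{aJ_{x-\frac12}+bJ_{x+\frac12}}{x-y},\qquad
K(t,y)=\frac{aJ_{-t+\frac12}-bJ_{-t-\frac12}}{t-y}\quad(t\in\mathbb Z'_-).
\tag{4.2}
$$

Consider the function

$$
\Phi(u)=h(x)\,\frac{aP(u)+bQ(u)}{(u-x)(u-y)}.
\tag{4.3}
$$

Suppose first that $y\notin\mathbb Z'$. The possible poles of $\Phi$ are then distinct and simple, and the residues are as follows.

- At $u=x$ the residue is $K(x,y)$, by the first formula in (4.2).

- At $u=t\in\mathbb Z'_-$, by Lemma 3.1(i) and the second formula in (4.2), it is
$$
\frac{h(x)h(-t)}{x-t}\cdot\frac{aJ_{-t+\frac12}-bJ_{-t-\frac12}}{t-y}=L(x,t)K(t,y).
$$

- At $u=y$ it is
$$
-\frac{h(x)}{x-y}\cdot\frac{aJ_{y-\frac12}+bJ_{y+\frac12}}{h(y)}=-L(x,y).
$$
Indeed, the second fraction is $0$ for $y>0$, and by (3.2) it is $h(-y)$ for $y<0$.

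Consequently, for every integer $N>\max(x,|y|)$,

$$
K(x,y)+\sum_{t\in\mathbb Z'_-,\ |t|<N}L(x,t)K(t,y)-L(x,y)=\frac1{2\pi i}\oint_{|u|=N}\Phi(u)\,du .
\tag{4.4}
$$

Both sides are continuous in $y$ for $0<|y|<N$, so (4.4) also holds for $y\in\mathbb Z'$. Now let $N\to\infty$. By Lemma 3.1(ii), $\Phi(u)=O(N^{-2})$ on the circle $|u|=N$, so the integral tends to zero. This gives (4.1). ∎
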